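# Pinned Walls and Exponential Multistability in Coupled Dissipative Kicked Rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a ring of $N$ coupled dissipative kicked rotors has exponentially many stable alternating-patched states at every point of the parameter strip where the alternating state is linearly stable. No weak-coupling or genericity assumption is made. We obtain the upper edge of the strip in closed form and show that states with long alternating patches are absent below the strip and unstable above it. The main step is a proof, by continuation to complex angles, that the walls between patches are always pinned.

**Simulations of coupled kicked rotors show patches that alternate in space and time, separated by walls that do not appear to move. A simulation cannot distinguish a pinned wall from a very slow one, and some lattices have parameter values at which walls slide freely. We show that this never happens in the rotor chain. Throughout the stability strip of the alternating state, every arrangement of sufficiently long patches is an attractor. The two bifurcation curves of one simple state thus delimit an exponentially large family of patterns.**

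## I. Introduction

Extended dissipative systems often settle into domains of a simple periodic state. Whether such a pattern is an attractor or a long transient depends on whether the lattice pins the domain walls. The question is delicate, because pinning is exponentially weak near a continuum limit [1].

For coupled dissipative kicked rotors, Russomanno [2] found period-doubled patterns numerically. Yan [3] related them to an alternating state that is stable between two curves $C_1$ and $C_2$. There, $C_1$ was derived analytically, $C_2$ was found by numerical continuation, and alternating-patched (AP) states were observed in simulations. The sequel on nonlocal coupling [4] also locates the upper boundary numerically.

The rotor map is an instance of the heavy-ball iteration. Building on Litman [5], Regis [6] described the period-2 orbits of that iteration as critical points of a functional and related their linear stability to its Hessian. Our potential $W$ is a special case of this functional. That framework does not determine which patterns exist in a given lattice.

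Pinning and exponential multistability are classical at weak coupling [7,8]. At other couplings pinning can fail, because a continuous family of walls may exist [9,10]. Ushiki's theorem [11] excludes such families when the stationary equation defines an entire map of $\mathbb C^2$. The sine coupling of the rotors instead gives a multivalued map, and in part of the strip the coupling is not monotone.

Is the whole strip therefore filled with stable AP states, or only part of it? We prove the following, for any dissipation:

(i) the curve $C_2$ has the closed form (6);

(ii) between $C_1$ and $C_2$, the period-2 states that oscillate symmetrically about zero are finite in number, and the asymptotically stable ones are exactly the local minima of $W$;

(iii) at every point between the curves, each arrangement of sufficiently long patches is realized by an attractor, so the number of stable AP states is at least exponential in $N$;

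(iv) both boundaries in (iii) are sharp.

Section II treats the alternating state and the stability criterion. Section III constructs the patched states, and Sec. IV concludes. The longer proofs are in the appendices.

## II. Period-2 states of the coupled rotors

### A. Model and flip states

On a ring of $N\ge3$ rotors, let

$$
\begin{aligned}
p_j(t+1)&=\gamma p_j(t)-K_0\sin\theta_j(t)+J\sum_{\pm}\sin\big(\theta_{j\pm1}(t)-\theta_j(t)\big),\\
\theta_j(t+1)&=\theta_j(t)+p_j(t+1)\pmod{2\pi},
\end{aligned}\tag{1}
$$

with $0\le\gamma<1$ and $K_0,J>0$. Put $c=2(1+\gamma)$, $k=K_0/c$ and $g=J/c$.

Lift the angles to $\mathbb R$ and write $\theta_j(t)=(-1)^{j+t}\phi_j(t)$, so that $\phi_{j+N}=(-1)^N\phi_j$. With $u_j=\phi_j+\phi_{j+1}$, Eq. (1) becomes

$$
\begin{gathered}
\phi(t+1)-(1+\gamma)\phi(t)+\gamma\phi(t-1)=-c\,\nabla W(\phi(t)),\\
W=\sum_{j=1}^N\Big(\tfrac12\phi_j^2+k\cos\phi_j+g\cos u_j\Big).
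\end{gathered}\tag{2}
$$

We call an equilibrium of (2) a *flip state*, since all angles and momenta change sign at each kick. Flip states solve

$$
\phi_j=k\sin\phi_j+g\sin u_{j-1}+g\sin u_j. \tag{3}
$$

The Hessian of $W$ is $1-H$, where $H$ has the quadratic form

$$
H[\xi]=\sum_j\big[k\cos\phi_j\,\xi_j^2+g\cos u_j\,(\xi_j+\xi_{j+1})^2\big]. \tag{4}
$$

An eigenvalue $\eta$ of $H$ gives multipliers satisfying $\lambda^2+(1+\gamma)(1-2\eta)\lambda+\gamma=0$. A flip state is thus linearly stable exactly when $0<H<1$, and it is unstable if $H$ has a negative eigenvalue.

The curve $C_1$ of [3] is $k+4g=1$. Multiplying (3) by $\phi_j$ and summing gives $|\phi|^2<(k+4g)|\phi|^2$ for any nonzero solution. Hence **there is no nonzero flip state on or below $C_1$.**

### B. The alternating state and the curve $C_2$

For $k+4g>1$, define $a\in(0,\pi)$ and $\beta$ by

$$
\frac a{\sin a}=k+4g\cos a,\qquad \beta=k\cos a+4g\cos2a=a\cot a-4g\sin^2a. \tag{5}
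$$

The root $a$ is unique, because $a/\sin a-4g\cos a$ is increasing.

For even $N$, the alternating state is $\phi\equiv a$. The eigenvalues of $H$ are then $k\cos a+2g\cos2a\,(1+\cos w)$ with $w\in2\pi\mathbb Z/N$. The extreme ones are $k\cos a$ and $\beta$, and both are at most $a\cot a<1$. If $\beta>0$, then $a<\pi/2$ and so $k\cos a>0$. The state is therefore linearly stable exactly in the *strip*

$$k+4g>1,\qquad\beta>0.$$

At fixed $g$, the amplitude $a$ increases with $k$, and $\beta$ decreases as long as $a\le\pi/2$. Solving $\beta=0$ gives the upper edge:

$$
C_2:\quad J=\frac{(1+\gamma)\,a\cos a}{2\sin^3a},\qquad K_0=-\frac{2(1+\gamma)\,a\cos2a}{\sin^3a},\qquad \frac\pi4<a<\frac\pi2. \tag{6}
$$

It runs from $(J,K_0)=(\pi(1+\gamma)/4,\,0)$ to $(0,\,\pi(1+\gamma))$.

From now on the parameters lie in the strip unless stated otherwise. Appendix A shows that there

$$
k+2g<\pi/2,\qquad k+4g<5/3. \tag{7}
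$$

Let $I=[-\pi/2,\pi/2]$. By (7), all flip states take values in the interior of $I$, and $\pm\partial_jW>0$ whenever $\phi_j=\pm\pi/2$.

### C. Stability inside the strip

**Theorem 1.** *In the strip there are finitely many flip states for each $N$, and all of them satisfy $H>0$. A flip state is asymptotically stable if it is a local minimum of $W$, possibly a degenerate one. Otherwise it is unstable.*

The inequality $H>0$ is proved in Appendix B. It says that no flip state meets the instability of $C_2$ earlier than the alternating state does.

*Finiteness.* We use Ax's theorem [12]: if $y_1,\dots,y_r\in s\,\mathbb C[[s]]$, $r\ge1$, are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

The flip states form a compact real-analytic set. If it were infinite, it would contain a nonconstant analytic arc $\phi(s)$. Choose a $\mathbb Q$-basis $y_1,\dots,y_r$ among the functions $i(\phi_j(s)-\phi_j(0))$. Each $e^{i\phi_j}$ is algebraic over $\mathbb C(e^{y_1},\dots,e^{y_r})$, and by (3) so is each $\phi_j$. The transcendence degree is then at most $r$, a contradiction.

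*Stability.* Put $v_t=\phi(t)-\phi(t-1)$, $z_t=v_t+v_{t+1}$ and $G_t=\nabla W(\phi(t))$. Equation (2) reads $v_{t+1}-\gamma v_t=-cG_t$. Consider the Verlet-type energy

$$
U_t=2W(\phi(t))-G_t\cdot v_t+\tfrac14|v_t|^2=2W\big(\phi(t)-\tfrac12v_t\big)+\tfrac14H[v_t]+O(|v_t|^3).
$$

Take the scalar product of (2) with $z_t$, and apply the trapezoidal rule to the increment of $W$. This gives

$$
U_{t+1}-U_t=-\frac{1-\gamma}{2c}|z_t|^2+O(|v_{t+1}|^3).
$$

Subtracting (2) at consecutive times gives $z_{t+1}+\gamma z_t=c\bar Hv_{t+1}$, where $\bar H$ is the mean of $H$ along the step. Near a flip state $\bar H$ is uniformly positive, so $v_t,v_{t+1},v_{t+2}$ are all $O(|z_t|+|z_{t+1}|)$. Thus $U_t+U_{t+1}$ strictly decreases in a neighbourhood of the flip state, except at the state itself.

A local minimum of $W$ is strict, being an isolated critical point. It is then a strict local minimum of $U_t+U_{t+1}$, and Lyapunov's theorem gives asymptotic stability.

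At any other flip state, start arbitrarily close with $v_0=0$ and a smaller value of $W$. Then $U_1\le U_0$, so $U_0+U_1$ lies below its value at the state. By LaSalle's principle the orbit must leave the neighbourhood. ∎

## III. Patched states

### A. A single wall

Up to a constant, $W=\sum_jh(\phi_j,\phi_{j+1})$, where

$$
h(x,y)=\tfrac14(x^2+y^2)+\tfrac k2(\cos x+\cos y)+g\cos(x+y)-h_0
$$

and $h_0$ is chosen so that $h(a,a)=0$. On $I^2$ this function has three properties.

**(H1)** We have $h(|x|,|y|)\le h(x,y)=h(-x,-y)$, with strict inequality if $xy<0$.

**(H2)** The function $h(\sqrt X,\sqrt Y)$ is strictly convex in $(X,Y)$. Indeed, $\cos\sqrt Z$ is decreasing and strictly convex on $[0,\pi^2]$, and $(\sqrt X+\sqrt Y)^2$ is concave. This is a lattice version of the mechanism behind uniqueness for sublinear elliptic equations [13].

**(H3)** The function $h$ is comparable to the squared distance from $\{\pm(a,a)\}$. The point $(a,a)$ is critical, so (H1) and (H2) make $\pm(a,a)$ the only global minima. The Hessian there has the positive eigenvalues $(1-k\cos a)/2$ and $(1-\beta)/2$.

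A *wall* is a sequence $\phi\in I^{\mathbb Z}$ with $\phi_j\to\pm a$ as $j\to\pm\infty$ and finite energy $E[\phi]=\sum_jh(\phi_j,\phi_{j+1})$. Let $E_*$ be the infimum of the energy. For $\vartheta\in[0,1]$, let $E_\vartheta$ be the infimum under the constraint $\phi_0+\vartheta\phi_1=0$, which fixes the position of the wall relative to the lattice.

Call a wall *ordered* if $\phi_j\le0$ for $j\le0$ and $\phi_j\ge0$ for $j\ge1$. If $\phi_0\phi_1\le0$, changing signs to order the wall preserves the constraint, and by (H1) it does not raise the energy. Pointwise compactness, Fatou's lemma and (H3) then show that all these infima are attained by ordered walls.

For $\vartheta=0$, the ordered minimizer $\phi^*$ is unique by (H2), and hence odd in $j$. It solves (3), by minimality at $j\ne0$ and by oddness at $j=0$. Its entries lie in $(0,\pi/2)$ for $j\ge1$, since a zero would propagate to the right through (3). By (H2), it is the only solution on $j\ge1$ with $\phi_0=0$, $0<\phi_j\le\pi/2$ and $\phi-a\in\ell^2$.

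**Theorem 2.** *At every point of the strip, $\phi^*$ is an isolated solution of (3) in the $\ell^2$ distance, and $E_\vartheta>E_*$ for some $\vartheta\in[0,1]$.*

In other words, the Peierls–Nabarro barrier never vanishes. Isolation is proved in Appendix C.

To deduce the inequality, suppose that $E_\vartheta=E_*$ for all $\vartheta$. The ordered constrained minimizers $\phi^\vartheta$ are then unconstrained minimizers, so they solve (3). Any pointwise limit as $\vartheta\to0$ is an ordered wall with $\phi_0=0$ and energy at most $E_*$, so it equals $\phi^*$. Since the total energies agree, the tail energies are uniformly small, and (H3) gives convergence in $\ell^2$. But $\phi^\vartheta\ne\phi^*$ for $\vartheta>0$, because $\phi_1^*>0$. This contradicts isolation. ∎

### B. Many walls

A *pattern* is a nonconstant sequence $\sigma_j=\pm1$ with $\sigma_{j+N}=(-1)^N\sigma_j$. Its *patches* are its maximal constant runs.

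**Theorem 3.** *At every point of the strip there are an integer $L\ge2$ and a constant $C$, depending only on $(k,g)$, with the following property. For every $N$ and every pattern whose patches have length at least $L$, there is an asymptotically stable flip state with*

$$
\sum_{j\in B}(\phi_j-\sigma_ja)^2\le C\quad\text{for every patch }B. \tag{8}
$$

*Patterns that differ by more than an overall sign give different orbits. For $N\ge4L$, system (1) therefore has at least $L^{\lfloor N/(2L)\rfloor-1}$ stable AP states.*

The proof uses constrained minimization, in the spirit of Mather [14]. Fix $\vartheta$ with $E_\vartheta>E_*$ and put $d_j=\phi_j+\vartheta\phi_{j+1}$. Truncating an ordered minimizer gives a wall $\psi$ that equals $\pm a$ outside a finite set and has $E[\psi]<E_\vartheta$. After a shift by at most one site, $d_j(\psi)\le0$ for $j\le0$ and $d_j(\psi)\ge0$ for $j\ge1$.

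Let $\phi$ minimize $W$ on the nonempty compact set

$$\Pi=\{\phi:\ \phi_j\in I,\ \sigma_jd_j\ge0\text{ for all }j\}.$$

*The bound (8).* Take a patch $B=\{m,\dots,n\}$, say with $\sigma=1$. The constraints provide sites $m'\in\{m,m+1\}$ and $n'\in\{n,n+1\}$ where $\phi\ge0$. Setting $\phi=a$ strictly between them keeps us in $\Pi$. Minimality therefore gives

$$\sum_{j\in B}h(\phi_j,\phi_{j+1})\le4\max_{I^2}h.$$

The constraint $d_j\ge0$ keeps each pair away from $(-a,-a)$. So (H3) gives (8), with $C$ independent of $L$.

*No constraint is active.* By (8), the middle third of each patch contains a site with $(\phi_j-\sigma_ja)^2=O(1/L)$. Mark one such site in each patch. Suppose $d_n=0$, and let $i\le n<i'$ be consecutive marked sites, say with $\sigma_i=-1$.

Extending $\phi_i,\dots,\phi_{i'}$ by $-a$ on the left and $a$ on the right gives a wall with $d_n=0$. Hence

$$\sum_{i\le j<i'}h(\phi_j,\phi_{j+1})\ge E_\vartheta-O(1/L).$$

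Now replace the entries strictly between $i$ and $i'$ by those of $\psi$, centred at the patch boundary. For large $L$ the result lies in $\Pi$, and the sum becomes $E[\psi]+O(1/L)$. This contradicts minimality once $L$ is large enough.

Thus $\sigma_jd_j>0$ for all $j$, and (7) excludes $\phi_j=\pm\pi/2$. So $\phi$ is an unconstrained local minimum, and it is asymptotically stable by Theorem 1.

*Counting.* The signs of the $d_j$ recover $\sigma$, and only $\phi$ and $-\phi$ describe the same orbit. Choose $M\in\{\lfloor N/(2L)\rfloor-1,\lfloor N/(2L)\rfloor\}$ with the parity of $N$. For $i=0,\dots,M-1$, place one patch boundary anywhere in $\{2Li+1,\dots,2Li+L\}$. This gives $L^M$ distinct orbits. ∎

*Sharpness.* On and below $C_1$ there are no nonzero flip states. Above $C_2$ we have $\beta<0$, and any flip state satisfying (8) has

$$H[\mathbf 1_B]=\beta|B|+O\big(1+\sqrt{C|B|}\big).$$

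For any fixed $C$, such a state is unstable as soon as one patch is long enough.

### C. Order parameter

Reference [3] uses $Q=|Z_2|-2|Z_1|^2+1$, where $Z_m=N^{-1}\sum_je^{im\theta_j}$, and associates AP states with $Q\approx0$. If all patches have length at least $\ell$, then (8) gives $Z_m=\cos ma+O(\ell^{-1/2})$. Hence

$$Q=|\cos2a|-\cos2a+O(\ell^{-1/2}).$$

The association therefore holds only for $a\le\pi/4$, that is, for $K_0/\sqrt2+2J\le\pi(1+\gamma)/2$. Beyond this line $Q$ grows without any bifurcation of the alternating state. At $a=\pi/3$, stable AP states have $Q\approx1$, the value otherwise associated with chaos.

## IV. Conclusion

We have determined the stability strip of the alternating state exactly, and shown that each of its points supports exponentially many stable AP states. Two facts are responsible. No flip state undergoes the $C_2$ instability inside the strip, and the walls are pinned everywhere in it, even arbitrarily close to $C_1$.

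Several questions remain. The pinning proof is by contradiction, so it gives no explicit value of $L$. The results do not estimate basin sizes or locate the onset of chaos, and they do not cover states that contain rotating sites.

## Data Availability

The work is analytical, and no data were generated.

## Appendix A: Bounds on the strip

If $a\le\pi/4$, Eq. (5) gives $k+4g<2a/\sin2a\le\pi/2$, which implies (7).

Otherwise put $y=\cos a$ and

$$\alpha=\frac a{\sin a}=\int_0^\infty\frac{ds}{1+2sy+s^2}.$$

Then $1/\alpha$ is the minimum of $\int(1+2sy+s^2)w(s)^2\,ds$ subject to $\int w=1$, so it is concave in $y$. Comparison with its chord on $[0,1]$ gives the classical bound $\alpha\le\pi/(2+(\pi-2)y)$.

The condition $\beta>0$ reads $4g(1-y^2)<\alpha y$. Hence

$$
k+2g=\alpha+2g(1-2y)<\alpha\Big(1+\frac y2\Big)<\frac\pi2,\qquad
k+4g=\alpha+4g(1-y)<\alpha\,\frac{1+2y}{1+y}<\frac53.
$$

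The last step follows from $5(\pi-2)y^2-\pi y+10-3\pi>0$, which holds because the discriminant is negative.

## Appendix B: Positivity of $H$ at every flip state

The function $f(x)=x-k\sin x$ is convex on $[0,\pi/2]$ and vanishes at $0$. By (3),

$$f(|\phi_j|)\le g|\sin u_{j-1}|+g|\sin u_j|.$$

If $a\le\pi/4$, then $f(\pi/4)\ge2g$. So all $|\phi_j|\le\pi/4$, and $H>0$ follows directly from (4).

Now let $a>\pi/4$. Put

$$
\chi=\cot a,\qquad q=\frac{1-\chi}{1+\chi},\qquad \epsilon=-\cos2a=\frac{1-\chi^2}{1+\chi^2}=\frac{2q}{1+q^2},
$$

so that $1-\sin2a=\epsilon q$. Give site $j$ the stiffness $\kappa_j=\cos\phi_j/\cos a$. Give bond $j$ the load $M_j=\max(-\cos u_j,0)/\epsilon$.

We will let each site assign a positive *share* to each of its two bonds, so that

- the two shares of site $j$ sum to at most $2\kappa_j$;
- the shares $A,A'$ received by a bond satisfy $M(1/A+1/A')\le2$.

The Cauchy–Schwarz inequality then gives $\sum M_j(\xi_j+\xi_{j+1})^2\le4\sum\kappa_j\xi_j^2$. Consequently $H[\xi]\ge\beta\sum\kappa_j\xi_j^2$, as required.

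### 1. Overshoot

For each bond let $e=\max(|\sin u|-\sin2a,0)/(\epsilon q)\in[0,1]$. Call the bond *heavy* if $|u|>2a$, and *light* otherwise. Heavy bonds have $e=0$.

For each site let $\delta=\max(|\phi|-a,0)$ and $\mu=\delta\sin2a/\epsilon$, and let $\bar e$ be the sum of $e$ over its two bonds. Call the site *high* if $\delta>0$.

Since $f(a)=2g\sin2a$, convexity gives $f'(a)\delta\le g\epsilon q\bar e$. From $\beta>0$ and $\sin^2a\ge2a/\pi$ we get

$$
\frac{f'(a)}g=\frac{1-a\chi}g+4\cos^2a>\frac4\chi\Big(\frac2\pi-\epsilon\chi\Big).
$$

Thus $\delta\le X\epsilon\chi q\bar e$, where $X=[4(2/\pi-\epsilon\chi)]^{-1}$. We use three elementary bounds:

- $\epsilon\chi<0.301$, the maximum being at $\chi^2=\sqrt5-2$. Hence $X<3/4$.
- $\epsilon(1+\chi)\le(1-\chi^2)(1+\chi)\le32/27<4/\pi$. Hence $Xq\le\pi/8$.
- $(1-\epsilon)q\le q(1-q)^2\le4/27$.

Since $\mu=(1-\epsilon)\delta/(\epsilon\chi)$, these give

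$$
\frac\delta\chi+\mu\le\frac\pi8\bar e,\qquad\delta\le0.12\,\bar e,\qquad\mu\le\frac{\bar e}9. \tag{B1}
$$

In particular, a high site has at most one heavy bond.

### 2. The condition at sites

A site that is not high gives $\kappa\ge1$ to each of its bonds. A high site gives $1-\frac56e$ to a light bond and $(1+\mu)/(1-\mu)$ to a heavy bond.

At a high site, $2\kappa\ge2-2\delta/\chi-\delta^2$. If both bonds are light, then $\bar e\le2$, and the site condition follows from

$$2\delta/\chi+\delta^2\le(\pi/4+0.029)\,\bar e\le\tfrac56\bar e.$$

If one bond is heavy, then $\bar e\le1$, and it follows from

$$
\frac{2\delta}\chi+2\mu+\delta^2+\frac{2\mu^2}{1-\mu}\le\Big(\frac\pi4+0.015+\frac1{36}\Big)\bar e\le\frac56\bar e.
$$

### 3. The condition at bonds

On a heavy bond, concavity of $-\cos$ on $[\pi/2,\pi]$ gives $M\le1+\mu+\mu'$, where $\mu,\mu'$ belong to its endpoints. The bond condition holds because

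$$
\frac1A+\frac1{A'}\le\frac{2(1-\mu\mu')}{(1+\mu)(1+\mu')}\le\frac2{1+\mu+\mu'}.
$$

A light bond has $M\le1$, so we need only treat the case where $M>0$ and one endpoint is high. By symmetry take $u=2a-\nu\in(\pi/2,2a]$. The other endpoint then lies in $(0,a-\nu)$.

From $\epsilon qe=\sin(2a-\nu)-\sin2a\le\epsilon\sin\nu$ we get $\sin\nu\ge qe$. With $y=q^2e$, the stiffness of the other endpoint and the load satisfy

$$
\kappa\ge\cos\nu+\frac{\sin\nu}\chi\ge1+\frac{2q}{1-q}\sin\nu\ge\frac{1+y}{1-y},\qquad M^2=(1-e)(1+y).
$$

It remains to show, for $0\le y\le e\le1$, that

$$
\sqrt{(1-e)(1+y)}\,\Big(\frac1{1-5e/6}+\frac{1-y}{1+y}\Big)\le2. \tag{B2}
$$

The left side is convex in $\sqrt{1+y}$, so it suffices to check $y=0$ and $y=e$.

For $y=0$, put $w=\sqrt{1-e}$. Then (B2) is equivalent to $(1-w)(2-5w+5w^2)\ge0$, which holds.

For $y=e$, put $w^2=(1-e)/(1+e)$. The left side of (B2) is at most $12w/(1+11w^2)+w^2$. This is at most $2$ when

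$$(1-w)(2-10w+11w^2+11w^3)\ge0.$$

The cubic is positive for $w\le1/5$. For $w\ge1/5$ it is at least $2-10w+13.2w^2>0$. ∎

## Appendix C: Isolation of the wall $\phi^*$

If $\phi^*$ were not isolated, it would continue to a curve of complex walls. We show that this curve must reach the boundary of a compact region, and then that it cannot.

Write $\phi_j=\rho_j+i\tau_j$, $u_j=r_j+iv_j$ and $s_j=\sin u_j$. Let $\mathcal P$ be the real affine space of complex sequences with $\phi-\phi^*\in\ell^2$ and $\phi_{-j}=-\overline{\phi_j}$. Let $\mathcal K$ be the set of solutions of (3) in $\mathcal P$ with

$$\tau_0\ge0,\qquad0\le\rho_j\le\pi/2\quad(j\ge1).$$

For $j\ge1$, the real part of (3) is

$$
\rho_j=k\sin\rho_j\cosh\tau_j+g\sin r_{j-1}\cosh v_{j-1}+g\sin r_j\cosh v_j. \tag{C1}
$$

On $\mathcal K$ all terms are nonnegative, so $\rho_j\ge g\sin(\rho_j+\rho_{j+1})$. A zero of $\rho$ would propagate to the right, so $\rho_j>0$ for all $j\ge1$.

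### 1. Comparison of real and imaginary parts

For $z=x+iy$ with $0<x\le\pi$, define

$$R(z)=\frac{\sin x}x\cosh y,\qquad S(z)=\cos x\,\frac{\sinh y}y.$$

Then $R\ge0$ and $R-S\ge\omega(x):=\sin x/x-\cos x>0$.

For $n\ge1$, let $\mathcal R_n$ and $\mathcal S_n$ be the operators given by the form (4), summed over $j\ge n$, with $\cos$ replaced by $R$ and $S$ respectively. Let $\mathbf e_n$ be the unit vector at site $n$. Equation (3) says

$$
(1-\mathcal R_n)\rho=g\operatorname{Re}s_{n-1}\,\mathbf e_n,\qquad(1-\mathcal S_n)\tau=g\operatorname{Im}s_{n-1}\,\mathbf e_n.
$$

For real $\xi\in\ell^2$ we have $(\xi_j+\xi_{j+1})^2\le r_j(\xi_j^2/\rho_j+\xi_{j+1}^2/\rho_{j+1})$. The first equation therefore gives

$$
\mathcal S_n[\xi]+k\sum_{j\ge n}\omega(\rho_j)\xi_j^2\ \le\ \mathcal R_n[\xi]\ \le\ \|\xi\|^2-g\operatorname{Re}s_{n-1}\frac{\xi_n^2}{\rho_n}. \tag{C2}
$$

Taking $\xi=\tau$ and using the second equation, we obtain

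$$
g\sin r_{n-1}\cosh v_{n-1}\frac{\tau_n^2}{\rho_n}+k\sum_{j\ge n}\omega(\rho_j)\tau_j^2\le g\,\tau_n\cos r_{n-1}\sinh v_{n-1}. \tag{C3}
$$

This has three consequences.

**(a)** If $s_{n-1}$ is real, then $\tau_j=0$ for all $j\ge n$.

**(b)** If $r_{n-1}\le\pi/2$, then $|\tau_n|\le\rho_n\cot r_{n-1}\tanh|v_{n-1}|\le\tanh|v_{n-1}|$.

**(c)** If $r_{n-1}>\pi/2$, then $\tau_nv_{n-1}\le0$. Hence $|\tau_{n-1}|=|\tau_n|+|v_{n-1}|$ and $\tau_{n-1}v_{n-1}\ge0$.

Since $r_0=\rho_1\le\pi/2$, induction gives $|\tau_n|<1$ for all $n\ge1$.

By (b), $\tau_0=v_0-\tau_1$ has the same sign as $v_0$. If $\tau_0=0$, the wall is thus real by (a), and it equals $\phi^*$ by Sec. III A. If $\tau_0>0$, Eq. (3) at site $0$ gives

$$
\tau_0=k\sinh\tau_0+2g\cos\rho_1\sinh v_0\ge k\sinh\tau_0. \tag{C4}
$$

This bounds $\tau_0$ and forces $k<1$.

### 2. The set $\mathcal K$ is compact

Fix $m$ with $k(m+1)+4gm>m+1$. If some $\rho_n$ were sufficiently small, (C1) would make all of $\rho_n,\dots,\rho_{n+m}$ small. The indicator $\xi$ of these sites would then have $\mathcal R_n[\xi]>m+1$, contradicting (C2). So the $\rho_j$, $j\ge1$, have a positive lower bound on $\mathcal K$.

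Below, $C$ denotes constants that are uniform on $\mathcal K$. By (C3),

$$\sum_{j\ge n}\tau_j^2\le C(\tau_{n-1}^2+\tau_n^2).$$

Put $b_j=(\rho_j^2-a^2)/(2\rho_j)$. The tangent-plane inequality for the convex function in (H2) gives $h\le b_j\partial_1h+b_{j+1}\partial_2h$ at $(\rho_j,\rho_{j+1})$. Summing,

$$
\sum_{j\ge n}h(\rho_j,\rho_{j+1})\le b_n\,\partial_1h(\rho_n,\rho_{n+1})+\sum_{j>n}b_j\,\partial_jW(\rho).
$$

By (C1), $\partial_jW(\rho)=O(\tau_{j-1}^2+\tau_j^2+\tau_{j+1}^2)$. Using (H3), the tails $\Sigma_n=\sum_{j\ge n}|\phi_j-a|^2$ therefore satisfy

$$
\Sigma_{n+2}\le\Sigma_n\le C\sum_{j=n-1}^{n+1}|\phi_j-a|^2=C(\Sigma_{n-1}-\Sigma_{n+2}),\qquad n\ge2.
$$

They are thus uniformly bounded and decay at a uniform exponential rate. Since $\mathcal K$ is closed, it is compact.

### 3. A curve of walls must reach the boundary

At a point of $\mathcal K$, the linearization $1-H$ on $\ell^2(\mathbb Z,\mathbb C)$ is a compact perturbation of the invertible operator at $\phi\equiv a$. It is therefore Fredholm of index zero.

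Its kernel has dimension at most one. If no $\cos u_j$ vanishes, the Wronskian of two kernel vectors is constant and tends to zero, so they are proportional. Otherwise let $m\ge0$ be the least index with $\cos u_m=0$. The blocks $j>m$ and $j<-m$ decouple, and they are positive by (a) and (C2). The remaining block is an irreducible tridiagonal matrix, so its nullity is at most one.

The operator $1-H$ is the complexification of the linearization within $\mathcal P$. By Lyapunov–Schmidt reduction, the nearby solutions in $\mathcal P$ are at most the zeros of one analytic function of one real variable. Each point of $\mathcal K$ is thus either isolated among the solutions in $\mathcal P$, or these solutions form a single smooth arc through it.

At $\phi^*$, the linearization on $j\ge1$ with $\phi_0$ held fixed is $1-\mathcal S_1-g\cos\rho_1\,\mathbf e_1\mathbf e_1^{\mathsf T}$. It is positive definite by (C2). For small complex $\phi_0=z$, the equations at $j\ne0$ thus have a unique nearby solution, which is holomorphic in $z$. The equation at $j=0$ becomes one holomorphic equation in $z$.

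*Suppose that $\phi^*$ is not isolated.* Then this equation holds identically. By uniqueness, the solutions with $z=i\tau_0$ lie in $\mathcal P$, and they form an arc crossing $\tau_0=0$ at $\phi^*$.

Let $\mathcal C$ be the compact set of points of $\mathcal K$ that are not isolated among the solutions in $\mathcal P$. Since $\rho_j\to a$, the condition that $0<\rho_j<\pi/2$ for all $j\ge1$ is open. If it held throughout $\mathcal C$, then $\mathcal C$ would be a compact one-dimensional manifold with the single boundary point $\phi^*$. That is impossible.

So some wall in $\mathcal C$ has $\rho_n=\pi/2$ for some $n\ge1$. This wall has $\tau_0>0$, so $k<1$. It is not isolated, so its linearization has a nonzero kernel.

### 4. The case $n\ge2$

Here $r_{n-1},r_n>\pi/2$. By (c),

$$|\tau_n|+|v_{n-1}|<1,\qquad|v_n|\le|\tau_n|,\qquad\tau_nv_n\ge0.$$

The imaginary part of (3) is $\tau_n=g\cos r_{n-1}\sinh v_{n-1}+g\cos r_n\sinh v_n$, and its last term has sign opposite to $\tau_n$. Since $g<5/12$ by (7), we get $|\tau_n|\le g\sinh|v_{n-1}|\le\frac12|v_{n-1}|$. Hence $|\tau_n|\le\frac13$.

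Now (C1), (7) and $k<1$ give the contradiction

$$
\frac\pi2\le(k+g)\cosh\tfrac13+g\cosh1\le0.4k+0.66(k+4g)<1.5.
$$

### 5. The case $n=1$

Here $s_0$ is real, so $\phi_j$ is real for $j\ge1$ by (a). Write $\tau=\tau_0$. Equations (C4) and (C1) become

$$
k=\frac\tau{\sinh\tau},\qquad\frac\pi2-k=g(\cosh\tau+\cos\rho_2). \tag{C5}
$$

Put $D=g\sinh\tau$, so that $g\cos u_0=-iD$ and $g\cos u_{-1}=iD$. Let $\Gamma=\mathbf e_1\cdot(1-\mathcal S_1)^{-1}\mathbf e_1$, which is positive by (C2).

A kernel vector satisfies $\xi_0+\xi_{\pm1}=\xi_0/(1\pm iD\Gamma)$, and it vanishes if $\xi_0=0$. Its equation at site $0$ therefore requires

$$
k\cosh\tau-1=\frac{2D^2\Gamma}{1+D^2\Gamma^2}\le D=g\sinh\tau. \tag{C6}
$$

We show that (C5), (C6) and (7) are incompatible.

- **For $\tau\le3/2$**, we have $\cosh\tau+\cos\rho_2<3.4$. Then (C5) gives $k+4g>\frac\pi2+\frac3{17}(\frac\pi2-1)>\frac53$, contradicting (7).

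- **For $3/2\le\tau\le2$**, we have $\coth\tau>1.03$. Then (C6) gives $(k+4g)\sinh\tau>5.12\,\tau-4$. The right side exceeds $\frac53\sinh\tau$ at both endpoints, since $3.68>3.55$ and $6.24>6.05$. By convexity it does so on the whole interval, contradicting (7).

- **For $\tau\ge2$**, (C5) and (C6) give $k\cosh\tau-1<\pi/2-k$. This means $\tau\coth(\tau/2)<1+\pi/2<2.58$. But the left side is increasing and equals $2\coth1>2.62$ at $\tau=2$.

All cases are excluded, so $\phi^*$ is isolated. ∎
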